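\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{informal}{Informal Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rev}{\textup{\textsc{Rev}}}
\newcommand{\srev}{\textup{\textsc{SRev}}}
\newcommand{\brev}{\textup{\textsc{BRev}}}
\newcommand{\srevstar}{\srev^{*}}
\newcommand{\Top}{\textup{\textsc{Top}}}
\newcommand{\Rest}{\textup{\textsc{Rest}}}

\title{Simple Mechanisms for a Subadditive Buyer:\\
A Short Proof by Deleting One Item}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rubinstein and Weinberg proved that, for one buyer whose valuation is
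subadditive over independent items, either item prices or a price on the grand
bundle earn a constant fraction of the optimal revenue. We give a short,
self-contained proof. Two incentive constraints bound the buyer's payment by
twice her payment in a one-item sale plus twice her value for all the other
items. A stopping argument shows that, once the right item is deleted, the
expected value of the others is at most four times the bundling revenue. The
proof needs no concentration theorem, duality or marginal mechanism. It also
lowers the coefficients $314$ and $24$ of the original theorem to $4$ and $12$.

One more paragraph gives a $12$-approximation, where Cai and Zhao had obtained
$40$, and the same bound for approximate revenue monotonicity.
\end{abstract}

\section{Introduction}

A seller offers $n$ items to one buyer, whose valuation is drawn from a known
distribution $D$. With one item, a posted price maximizes
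revenue~\cite{Mye81,RZ83}. With several, the optimal revenue $\rev$ may require
a complicated menu of lotteries. It is therefore natural to compare $\rev$ with
$\srev$, the best revenue from item prices, and $\brev$, the best revenue from
one price on the grand bundle. For an additive buyer with independent values,
the work of Hart and Nisan~\cite{HN17}, Li and Yao~\cite{LY13} and Babaioff et
al.~\cite{BILW14} led to the bound $\rev\le 6\max\{\srev,\brev\}$. Rubinstein
and Weinberg~\cite{RW15} obtained a constant factor for every subadditive buyer
with independent items, a class that contains $k$-demand, constrained additive
and fractionally subadditive buyers.

\begin{informal}[\cite{RW15}]
For a buyer who is subadditive over independent items,
$\rev=O(\max\{\srev,\brev\})$, and suitable prices can be computed efficiently.
\end{informal}

This paper gives an elementary proof. Theorem~\ref{thm:main} is the formal
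statement of~\cite{RW15}, in the same model and with the same benchmarks, but
with smaller constants.

\subsection{Challenges of Subadditive Valuations}

Earlier proofs contend with two difficulties. The first is that a subadditive
valuation does not split into contributions of individual items. Rubinstein and
Weinberg pass to a valuation that is additive across a partition, and apply a
marginal mechanism lemma to it. They do so once for each possible set of
high-valued items (the tail), and then recursively inside that set. The most
economical earlier proof we know, due to Cai and Zhao~\cite{CZ17}, also relaxes
the valuation. It then constructs a Lagrangian dual solution, and bounds the
resulting virtual values through an auxiliary auction with one bidder per item.

The second difficulty is to turn expected value into bundling revenue. Both
proofs separate a core of low-valued items from the tail, show that the value
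of the core is Lipschitz, and invoke Schechtman's concentration
inequality~\cite{Sch03}, which rests on work of Talagrand~\cite{Tal95}. The
tail needs an argument of its own.

\subsection{Techniques}

\paragraph{Comparing with a one-item buyer.}
Fix a menu, a valuation $v$ and an item $i$. Show the same menu to an imaginary
buyer who wants only item $i$, and values it at $2v(\{i\})$. Neither buyer
prefers the other's choice. It follows that the real buyer pays at most
$2v([n]\setminus\{i\})$ more than the imaginary one. This holds for every $v$
and $i$, so we may choose $i$ after seeing $v$.

\paragraph{Bounding the remaining items.}
We choose $i$ to minimize $v([n]\setminus\{i\})$. If this minimum exceeds $2a$,
then the items split into a prefix and a suffix that are each worth more than
$a$. By independence, this has probability at most
$\Pr[v([n])>a]^2\le(\brev/a)^2$. The square makes the bound integrable, so
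there is no need to truncate the values.

\paragraph{Bounding the chosen item.}
The imaginary buyers have one-dimensional types, so they effectively face
posted prices. Low prices are covered by $\brev$ and high prices by $\srev$.

\subsection{Connection to Approximate Revenue Monotonicity}

Raising a buyer's values can lower the optimal revenue~\cite{HR15}. Rubinstein
and Weinberg deduced from their theorem that, in their model, the loss is at
most a factor of $338$. Our upper bound on $\rev$ is itself monotone in the
values, and Section~\ref{sec:monotone} uses this to obtain a factor of $12$.

\subsection{Discussion, Related Work and Open Problems}

The ingredients of the proof have the following sources.
\begin{itemize}
\item Doubling a buyer's values is equivalent to halving the prices.
Discounting a menu and adding two incentive constraints is a standard device,
often attributed to Nisan, and is used in both~\cite{RW15} and~\cite{CZ17}. We
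apply it directly to a one-item buyer, which removes the need for a marginal
mechanism or a dual solution.
\item Bounding revenue by a one-item term plus the value of the other items
follows the benchmark of Cai, Devanur and Weinberg~\cite{CDW16}. Cai and
Zhao~\cite{CZ17} extended that benchmark to subadditive buyers and proved
$\rev\le24\,\srev+16\,\brev$. Theirs is the closest earlier work.
\item The stopping argument is the one behind the inequality of
Hoffmann-J{\o}rgensen~\cite{HJ74} for sums of independent random vectors. That
inequality has an error term for the summand at which one stops. Here we can
delete that summand. We have not seen the argument used for this problem.
\item For \emph{additive} buyers, Huang~\cite{Hua26} recently gave a proof
without duality or a core--tail decomposition. It passes through the expected
minimum of two independent bundle values, as ours does. Its route to that
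quantity is different and uses additivity. Huang's factor is $1+\pi^2/6$, and
Giannakopoulos and Hahn~\cite{GH26} obtain $2.5$ for additive buyers by duality.
\end{itemize}
We treat one buyer only, and do not revisit the many-bidder lemmas
of~\cite{RW15}. The best factor for a subadditive buyer remains open. It lies
between the lower bound $2.19$ of~\cite{GH26} and our upper bound $12$.

\section{Preliminaries}

A mechanism assigns to each valuation $v$ a lottery $\phi(v)$ over subsets of
$[n]$ and an expected payment $p(v)$. For a set function $f$ and a lottery
$\phi$, write $f(\phi)=\E_{S\sim\phi}[f(S)]$. The buyer's utility for the option
$(\phi,p)$ is $v(\phi)-p$. Mechanisms are truthful and individually rational.
As usual, a buyer facing posted prices breaks ties in the seller's favor. A
price of $\infty$ withholds an item, and $\infty\cdot0=0$.

\subsection{Subadditive valuations over independent items}

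\begin{defn}[\cite{RW15}]
A distribution $D$ over valuations $v:2^{[n]}\to[0,\infty)$ with
$v(\emptyset)=0$ is \emph{subadditive over independent items} if there are
independent random variables $x_1,\dots,x_n$ such that each $v(S)$ is a
function of $(x_i)_{i\in S}$, and every $v$ satisfies
\[
v(S)\le v(S\cup T)\le v(S)+v(T)\qquad\text{for all }S,T\subseteq[n].
\]
\end{defn}

All valuation distributions below are of this kind. They may be unbounded and
may have atoms.

\subsection{Notation}

Write $v_i=v(\{i\})$, $v_{-i}=v([n]\setminus\{i\})$ and $V=v([n])$. Let $D_i$
be the distribution of $v_i$. The following benchmarks are those
of~\cite{RW15}. We omit $D$ when it is clear.
\begin{itemize}
\item $\rev(D)$ is the supremum of $\E[p(v)]$ over all mechanisms.
\item $\srev(D)$ is the supremum of the revenue over all item pricings.
\item $\brev(D)=\sup_{r}\,r\Pr[V\ge r]$.
\item $\rev_q(D_i)=\sup\{r\Pr[v_i\ge r]:\Pr[v_i\ge r]\le q\}$.
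\item $\srevstar_{\vec q}(D)=\prod_j(1-q_j)\cdot\sum_i\rev_{q_i}(D_i)$, a
tractable lower bound on $\srev(D)$ (see Section~\ref{sub:prices}).
\end{itemize}
We add two quantities:
\[
\Rest(D)=\E\Big[\min_i v_{-i}\Big],\qquad
\Top(D)=\sup_{\vec r\in[0,\infty]^n}\E\Big[\max_i\, r_i\one[v_i\ge r_i]\Big].
\]

The only fact we need from mechanism design is that a one-item mechanism earns
no more than a random posted price. We include the textbook proof.

\begin{lemma}[\cite{Mye81,RZ83}]\label{lem:myerson}
Consider a truthful, individually rational mechanism for one item, in which
value $z\ge0$ wins with probability $a(z)$ and pays $P(z)$. There is a random
price $\rho\in[0,\infty]$ such that $P(z)\le\E[\rho\,\one[z\ge\rho]]$ for all
$z\ge0$.
\end{lemma}

\begin{proof}
Let $u(z)=za(z)-P(z)$. Truthfulness gives
$(z-s)a(s)\le u(z)-u(s)\le(z-s)a(z)$ for $s<z$. So $a$ is nondecreasing and
$u(z)=u(0)+\int_0^za\ge\int_0^za$. Choose $\rho$ with $\Pr[\rho\le z]=a(z+)$,
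the right limit of $a$. Then
$\E[\rho\,\one[z\ge\rho]]=z\,a(z+)-\int_0^za\ge za(z)-u(z)=P(z)$.
\end{proof}

\section{Main Result: A Constant Factor for a Subadditive Buyer}

\begin{theorem}\label{thm:main}
Let $D$ be subadditive over independent items. There is a probability vector
$\vec q$ with
\[
\rev(D)\le4\,\srevstar_{\vec q}(D)+12\,\brev(D).
\]
Both $\vec q$ and item prices that earn $\srevstar_{\vec q}(D)$ can be computed
efficiently.
\end{theorem}

\subsubsection*{Proof outline}

Section~\ref{sub:decomp} bounds $\rev$ by $2\,\Rest+2\,\Top$.
Sections~\ref{sub:rest} and~\ref{sub:top} bound these two terms.
Section~\ref{sub:prices} combines the bounds and computes the prices.

\subsection{Decomposition}\label{sub:decomp}

\begin{lemma}\label{lem:decomp}
$\rev\le2\,\Rest+2\,\Top$.
\end{lemma}

\begin{proof}
Fix a mechanism. View it as a menu of options that includes $(\emptyset,0)$ and
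in which every valuation has a best option.\footnote{Take the closure of the
set of options used, together with $(\emptyset,0)$. By continuity, each type's
original option is still best for her. Lotteries range over a compact simplex,
and prices are bounded below because truthfulness for a fixed type $v^0$ gives
$p(v)\ge p(v^0)-v^0([n])$. Hence every valuation has a best option.}

Fix an item $i$. For $z\ge0$, let $(\psi_z,\pi_z)$ be a best option for the
valuation $w_z(S)=2z\cdot\one[i\in S]$. This option maximizes
$z\Pr_{S\sim\psi}[i\in S]-\pi/2$ over all options $(\psi,\pi)$. So awarding
item $i$ according to $\psi_z$ and charging $\pi_z/2$ is a truthful,
individually rational one-item mechanism. Lemma~\ref{lem:myerson} gives a random
price $\rho_i$ with
\begin{equation}\label{eq:oneitem}
\pi_z\le2\,\E[\rho_i\one[z\ge\rho_i]]\qquad\text{for all }z\ge0.
\end{equation}

Now let a buyer with valuation $v$ choose $(\phi,p)$, and put $z=v_i$. Then
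\[
v(\phi)-p\ge v(\psi_z)-\pi_z
\qquad\text{and}\qquad
w_z(\psi_z)-\pi_z\ge w_z(\phi)-p.
\]
Add twice the first inequality to the second. With $h=2v-w_z$, the result is
\[
p\le\pi_z+h(\phi)-h(\psi_z).
\]
If $i\notin S$ then $h(S)=2v(S)$, and if $i\in S$ then $h(S)=2(v(S)-v_i)$. In
both cases, monotonicity and subadditivity give $0\le h(S)\le2v_{-i}$.
Hence $p\le\pi_z+2v_{-i}$, and by~\eqref{eq:oneitem},
\[
p(v)\le2v_{-i}+2\,\E_{\vec\rho}\Big[\max_j\rho_j\one[v_j\ge\rho_j]\Big].
\]
Here $\vec\rho$ is drawn independently of $v$. The inequality holds for every
$i$, so we may replace $v_{-i}$ by $\min_iv_{-i}$. Average over $v$. For each
fixed $\vec\rho$, the maximum has expectation at most $\Top$.
\end{proof}

\subsection{The Remaining Items}\label{sub:rest}

\begin{lemma}\label{lem:rest}
$\Rest\le4\,\brev$.
\end{lemma}

\begin{proof}
Fix $a\ge0$, and let $F_k$ be the event that $k$ is the first index with
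$v(\{1,\dots,k\})>a$. These events partition $\{V>a\}$. If $\min_iv_{-i}>2a$,
then $V>a$, so some $F_k$ occurs. For that $k$,
\[
2a<v_{-k}\le v(\{1,\dots,k-1\})+v(\{k+1,\dots,n\})\le a+v(\{k+1,\dots,n\}).
\]
The event $F_k$ depends only on $x_1,\dots,x_k$, so it is independent of
$v(\{k+1,\dots,n\})$. Therefore
\[
\Pr\Big[\min_iv_{-i}>2a\Big]
\le\sum_k\Pr[F_k]\,\Pr[v(\{k+1,\dots,n\})>a]
\le\Pr[V>a]^2.
\]
Let $V'$ be an independent copy of $V$. Integrating over $a$ and using symmetry,
\begin{equation}\label{eq:sample}
\Rest\le2\int_0^\infty\Pr[V>a]^2\,da=2\,\E[\min\{V,V'\}]
\le4\,\E[V'\,\one[V\ge V']].
\end{equation}
The last expectation is the revenue from offering the grand bundle at the
random price $V'$, so it is at most $\brev$.
\end{proof}

\subsection{The Chosen Item}\label{sub:top}

Let $t$ be a median of $\max_iv_i$, so that $\Pr[\max_iv_i\le t]\ge1/2$ and
$\Pr[\max_iv_i\ge t]\ge1/2$. Set $q_i=\Pr[v_i>t]$. This is the choice made
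in~\cite{RW15}.

\begin{lemma}\label{lem:top}
$\Top\le t+2\,\srevstar_{\vec q}$ and $t\le2\,\brev$.
\end{lemma}

\begin{proof}
A price $r_i>t$ sells item $i$ with probability at most $q_i$. So for every
$\vec r$,
\[
\E\Big[\max_ir_i\one[v_i\ge r_i]\Big]
\le t+\sum_{i:\,r_i>t}r_i\Pr[v_i\ge r_i]
\le t+\sum_i\rev_{q_i}(D_i).
\]
The last sum is at most $2\,\srevstar_{\vec q}$, because
$\prod_j(1-q_j)=\Pr[\max_jv_j\le t]\ge1/2$. Finally, $V\ge\max_iv_i$, so the
grand bundle sells at price $t$ with probability at least $1/2$.
\end{proof}

\subsection{Completing the Proof}\label{sub:prices}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:decomp}, \ref{lem:rest} and~\ref{lem:top},
\[
\rev\le8\,\brev+2t+4\,\srevstar_{\vec q}\le12\,\brev+4\,\srevstar_{\vec q}.
\]

Price each item $i$ at an $r_i$ that attains $\rev_{q_i}(D_i)$.\footnote{The
supremum is attained if $D_i$ has finite support, or is bounded and atomless.
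When it is not attained, take prices approaching it. The revenue then
approaches the stated bound.} By subadditivity, the buyer never takes an item
$j$ with $v_j<r_j$, since dropping it raises her utility. So she buys exactly
item $i$ whenever $v_i\ge r_i$ and $v_j<r_j$ for all $j\ne i$. These events are
disjoint, and the $i$th has probability at least
$\Pr[v_i\ge r_i]\prod_j(1-q_j)$. The revenue is thus at least
$\srevstar_{\vec q}$.

The computation is the same as in~\cite{RW15} and involves only the marginals
$D_i$. Find $t$ by binary search on the nondecreasing function
$s\mapsto\prod_i\Pr[v_i\le s]$, read off $\vec q$, and solve $n$ one-item pricing
problems. For explicitly listed finite marginals, this is exact and takes
polynomial time.
\end{proof}

The median need not be exact. If the two probabilities defining $t$ are only at
least $1/3$, the same proof gives $\rev\le6\,\srevstar_{\vec q}+14\,\brev$.

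The bundle prices are also easy to find. The proof uses only two of them: $t$,
and the value $V'$ of one fresh sample from $D$, as in single-sample
pricing~\cite{DRY15}. Indeed, by~\eqref{eq:sample} it shows that
\[
\rev\le4\,\srevstar_{\vec q}+8\,\E[V'\,\one[V\ge V']]+4\cdot(t/2).
\]
A seller who posts the item prices, the bundle price $V'$ or the bundle price
$t$, with probabilities $1/4$, $1/2$ and $1/4$, therefore earns at least
$\rev/16$ in expectation.

\section{Simple Mechanisms and Approximate Revenue Monotonicity}
\label{sec:monotone}

This section is not needed for Theorem~\ref{thm:main}. Say that $D^+$
\emph{dominates} $D$ if the two can be coupled so that $v^+(S)\ge v(S)$ for all
$S$. Comparing $\Top$ with $\srev$ itself gives a better constant, and
approximate monotonicity along with it.

\begin{proposition}\label{prop:twelve}
If $D$ and $D^+$ are subadditive over independent items and $D^+$ dominates
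$D$, then
\[
\rev(D)\le4\,\srev(D^+)+8\,\brev(D^+)\le12\,\rev(D^+).
\]
In particular, $\rev(D)\le12\max\{\srev(D),\brev(D)\}$.
\end{proposition}

\begin{proof}
Lemmas~\ref{lem:decomp} and~\ref{lem:rest} give $\rev\le2\,\Top+8\,\brev$, and
neither $\Top$ nor $\brev$ decreases when values rise. So it suffices to show
that $\Top\le2\,\srev$ for every distribution in the class. We use the threshold
argument for the prophet inequality~\cite{SC84}, which Chawla et
al.~\cite{CHMS10} applied to pricing.

Fix $\vec r$ and let $Y_i=r_i\one[v_i\ge r_i]$. By continuity there is a
$\tau\ge0$ with $\tau=\sum_i\E[(Y_i-\tau)^+]$, and then
$\E[\max_iY_i]\le2\tau$. Offer the items with $r_i\ge\tau$ at prices $r_i$ and
withhold the others. Call an offered item affordable if $v_i\ge r_i$, and let
$\theta$ be the probability that none is. The buyer pays at least $\tau$ if
some item is affordable, and pays $r_i$ if $i$ is the only one. The revenue is
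therefore at least
\[
(1-\theta)\tau+\theta\sum_{i:\,r_i\ge\tau}(r_i-\tau)\Pr[v_i\ge r_i]=\tau.
\qedhere
\]
\end{proof}

Cai and Zhao define $\srev$ with the buyer limited to one item. The proof above
applies unchanged under that convention.

\end{document}
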